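# Exact Matching: FPT Parameterized by Independence Number without an Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact matching problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. It can be solved in randomized polynomial time, but no deterministic polynomial-time algorithm is known for general graphs. El Maalouly, Steiner and Wulf (ISAAC 2023) gave an FPT algorithm parameterized by the independence number $\alpha$. It needs an oracle for a parity-constrained matching problem whose deterministic complexity is open, and its running time is doubly exponential in a power of $\alpha$. We remove the oracle and one exponential: exact matching on general graphs can be solved deterministically in time $2^{\alpha^{O(1)}}n^{O(1)}$.

## 1 Introduction

An instance of the *Exact Matching Problem* (EM) consists of a graph $G$ with red and blue edges and an integer $k$. The task is to decide whether some perfect matching of $G$ has exactly $k$ red edges. The problem is due to Papadimitriou and Yannakakis [1]. Mulmuley, Vazirani and Vazirani [2] placed it in RP, and it has since been a standard test case for derandomization.

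**Previous work.** Karzanov [3] solved EM on complete and complete bipartite graphs. El Maalouly and Steiner [4] obtained running time $n^{f(\alpha)}$ on graphs of independence number $\alpha$, and asked for an FPT algorithm, that is, one with running time $f(\alpha)n^{O(1)}$. El Maalouly, Steiner and Wulf [5] settled the bipartite analogue of this question, and reduced the general case to the parity problem described below. Murakami and Yamaguchi [6] obtained an FPT algorithm for the larger parameter $\alpha$ plus the size of a minimum odd cycle transversal.

Two recent preprints place no bound on $\alpha$. Du [7] announced a polynomial-time algorithm for bipartite graphs. For general graphs, Goel [8] derived running time $2^{n^{o(1)}}$ from recently announced lower bounds for the permanent. Neither gives an FPT algorithm for general graphs, and we use neither.

**Exact matchings modulo 2.** *Bounded Correct Parity Matching* (BCPM) asks for a perfect matching whose number of red edges is at most $k$ and congruent to $k$ modulo 2. The algorithm of [5] solves EM in time $2^{2^{\alpha^{O(1)}}}n^{O(1)}$ given an oracle for BCPM. In general graphs, BCPM is closely tied to the shortest odd cycle problem with conservative weights [9], for which no deterministic polynomial-time algorithm is known [10].

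**Our results.** All algorithms in this paper are deterministic.

- EM on general graphs can be solved in time $2^{\alpha^{O(1)}}n^{O(1)}$, with no oracle (Theorem 1). This answers the question of [4]. By trying all targets, the same bound holds for BCPM.
- Consequently, for some absolute constant $\varepsilon>0$, both problems can be solved in polynomial time when $\alpha\le(\log n)^{\varepsilon}$.

Statements marked $(\star)$ are proved in the Appendix.

## 2 Preliminaries

Graphs are simple, $n$ is the number of vertices, and PM stands for perfect matching. We write $r(F)$ for the number of red edges in $F$. An integer is *attained* if it equals $r(M)$ for some PM $M$. Our algorithm is given an upper bound $\alpha\ge1$ on the independence number. Constants, including those hidden by $O(\cdot)$, do not depend on $n$, $k$ or $\alpha$.

For an edge set $F$, let $\partial F$ be the set of vertices of odd degree in $F$. We call $F$ *Eulerian* if $\partial F=\emptyset$, and a *join* if $\partial F$ is the whole vertex set. The set of edges leaving a vertex set $U$ is $\delta(U)$. Edge weights are *conservative* if every Eulerian set has nonnegative weight. On an oriented cycle $C$, the arc from $u$ to $v$ is $C[u,v]$.

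A *signature* is a map $\sigma:E\to\mathbb F_2$. An edge set $F$ is *even* or *odd* according to $\sigma(F)=\sum_{e\in F}\sigma(e)$; for edge sets these words never refer to cardinality. A *labeling* is a map $\phi:V\to\mathbb F_2$. It *violates* the edge $uv$ if $\sigma(uv)\ne\phi(u)+\phi(v)$.

A path of even length is *neutral* if it has equally many red edges in odd and in even positions. Two vertices are *$(s,j)$-linked* if, after the deletion of any $s$ or fewer other vertices, a neutral path of length $j$ still connects them.

## 3 Solving EM in FPT time

**Theorem 1.** *Given a red-blue edge-colored graph of independence number at most $\alpha$ and an integer $k$, one can find a PM with exactly $k$ red edges, or decide that none exists, in deterministic time $2^{\alpha^{O(1)}}n^{O(1)}$.*

### 3.1 Tools from Prior Work

The first tool handles targets close to the minimum.

**Proposition 2** (adapted from [9]) $(\star)$. *For every constant $\ell$, one can list in polynomial time all attained values that exceed the smallest attained value by at most $\ell$.*

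The second tool describes distances under conservative weights. These distances can be computed in polynomial time [12].

**Theorem 3** (Sebő [11]). *Let $G$ be a connected bipartite graph with conservative weights $w:E\to\{-1,1\}$ and a root $x_0$. Let $\lambda(v)$ be the minimum weight of a path from $x_0$ to $v$. Then $|\lambda(u)-\lambda(v)|=1$ for every edge $uv$. If $U$ is a component of the subgraph induced by $\{v:\lambda(v)\le i\}$, then $\delta(U)$ contains no negative edge if $x_0\in U$, and exactly one otherwise.*

We call such a component $U\ne V$ a *level set* of *level* $i$. The level sets form a laminar family, and their cuts partition $E$. Hence every edge set $F$ satisfies
$$w(F)=\sum_U w(F\cap\delta(U)).\tag{1}$$
Each term is at least $|F\cap\delta(U)|-2$. In particular it is at least $-1$, and it is nonnegative when $|F\cap\delta(U)|$ is even.

### 3.2 The Main Algorithm

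The algorithm first reduces to graphs of the following form.

**Definition 4.** Let $H$ be a colored graph whose vertices are partitioned into at most $4\alpha$ *classes* and a set $X$ of *satellites*. The union $W$ of the classes is the *core*. The *type* of an edge of $H[W]$ consists of its color and the classes of its ends. We call $H$ *$s$-robust* if:

1. $H[W]$ has independence number at most $\alpha$, and any two vertices of one class are $(s,8)$-linked in $H[W]$.
2. Every class spans an edge, and every type that occurs has $s$ disjoint edges.
3. Every satellite has at least $|X|+s$ neighbors. They all lie in one class and are joined to it in one color.

Deleting $b<s$ core vertices leaves an $(s-b)$-robust graph with the same types.

**Lemma 5** $(\star)$. *Given $(G,k)$ and $s$, one can compute in time $2^{(\alpha+s)^{O(1)}}n^{O(1)}$ a list of instances $(H,k')$, each with $H$ an $s$-robust subgraph of $G$, such that $(G,k)$ is a "Yes" instance if and only if some instance in the list is.*

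We define the *period* $q$ and the signature $\sigma$ of a robust graph as follows.

- Suppose that two types differ only in color, or that two classes joined by an edge span edges of different colors. Then $q=1$ and $\sigma\equiv0$.
- Otherwise each class has a color, namely that of the edges it spans, and adjacent classes have the same color. Put $\sigma(e)=1$ if $e$ is a core edge whose color differs from that of its classes, and $\sigma(e)=0$ for all other edges. Let $q=2$ if $\sigma\not\equiv0$, and $q=0$ if $\sigma\equiv0$.

Robustness, $q$ and $\sigma$ are unchanged when red and blue are exchanged. We will choose a constant $L$ and a polynomial $s^*=s^*(\alpha)$ for which the next two lemmas hold. In both, $H$ is $s^*$-robust and has period $q\ge1$.

**Lemma 6.** *If $k^-$ and $k^+$ are attained in $H$, $k^-\equiv k\equiv k^+\pmod q$, and $k^-+L\le k\le k^+-L$, then $k$ is attained.*

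**Lemma 7.** *There is a test on $(H,k)$, running in time $2^{\alpha^{O(1)}}n^{O(1)}$, that accepts only if $k$ is attained. It does accept if $k$ is attained and every attained value congruent to $k$ modulo $q$ is at least $k-L$.*

So each residue class can have gaps only near its two ends, and the ends can be computed.

**Input:** A colored graph $G$ and integers $k,\alpha$.

**Phase 1:** Compute the list of Lemma 5 for $s=s^*$. Process each $(H,k')$ as follows, and answer "Yes" if one of them is accepted.

**Phase 2:** If $q=0$, compute any PM of $H$, accept if it exists and has $k'$ red edges, and skip Phase 3. Otherwise apply Lemma 7 to every value in $[0,n/2]$ congruent to $k'$ modulo $q$. Test each value again with the colors exchanged and the target complemented. Let $R$ be the set of values certified in this way.

**Phase 3:** Accept if $k'\in R$, or if $R\ne\emptyset$ and $\min R+L\le k'\le\max R-L$.

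### 3.3 Proof of the main lemmas

We prove Lemma 6 here and Lemma 7 in Section 4. A *group* of a robust graph is either a class or the set of satellites attached to a class. There are at most $8\alpha$ groups. A *switch* is a cycle of even length at most 36 in the core whose two perfect matchings differ by exactly $q$ in their number of red edges.

**Lemma 8.** *Let $H$ be $36$-robust.*

*(a) The signature vanishes inside classes and at satellites. On other edges it depends only on the two classes. Neutral paths in the core are even.*

*(b) For any two vertices $u,v$ of one group there is an even set $\Pi$ of at most 10 edges with $\partial\Pi=\{u,v\}$.*

*(c) If $q=0$, all PMs have the same number of red edges. If $q\ge1$, then PMs $M,M'$ satisfy $r(M)\equiv r(M')\pmod q$ if and only if $\sigma(M)=\sigma(M')$.*

*(d) If $q\ge1$, then $H$ contains a switch whose length depends only on the set of types.*

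*Proof.* (a) The first two claims follow from the definition. A neutral path has an even number of edges of each color, and for $q\ne1$ all classes along it have the same color.

(b) Use a neutral path of length 8. For satellites, first move to a neighbor of each.

(c) The case $q=1$ is trivial. Otherwise let $W_1$ be the union of the red classes. No core edge leaves $W_1$, so by condition 3 all PMs have the same number of edges inside $W_1$. The colors of the edges at satellites are also fixed. Thus $r(M)$ equals a constant, plus the number of odd edges of $M$ outside $W_1$, minus the number inside $W_1$.

(d) If two types differ only in color, take disjoint edges of these types and connect corresponding ends by disjoint neutral paths of length 8. The two edges lie in different matchings of the resulting cycle, so it is a switch.

Otherwise, take two disjoint edges between classes $V_i$ and $V_j$, and a further edge inside each class. Connect them cyclically by four disjoint neutral paths of length 8, so that edges between the classes and edges inside them alternate. One matching of this cycle contains the former two edges, and the other contains the latter two. Writing colors as $0,1$, the difference in red edges is $|2c_{ij}-c_{ii}-c_{jj}|$. This equals $q$ for a suitable pair $i,j$. ∎

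The next lemma uncovers vertices at constant cost. It plays the role of the skips of [4, 5], which shortcut alternating paths using Ramsey's theorem. Longer shortcuts allow a polynomial bound.

**Lemma 9.** *There is a polynomial $p=p(\alpha)$ with the following property. Let $H$ be $200p$-robust, and let $N$ be a matching that covers all satellites and misses at most $20\alpha^2$ vertices. Consider $p$ disjoint tuples of distinct core vertices, of a common length at most 36, each marked 0 or 1. Then there are two tuples $T,T'\subseteq V(N)$ with equal marks and a matching $N'$ such that*
$$V(N')=V(N)\setminus(T\cup T'),\qquad \sigma(N')=\sigma(N),\qquad |N\triangle N'|\le400.$$

*Proof.* Put $Q=(2\alpha+1)^{36}+1$, $h=Q^2(16\alpha^2+71)$ and $p=20\alpha^2+37(\alpha h+4Q)$. Discard the tuples containing an uncovered vertex. From the rest, greedily keep $\alpha h+4Q$ tuples such that no edge of $N$ joins two of them. An entry of a tuple is *internal* if its $N$-partner lies in the same tuple, and *external* otherwise.

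For each entry $v$ we define an alternating path $P_v$. If the partner of $v$ is in the core, $P_v$ is the matching edge at $v$. If the partner is a satellite $x$, let $P_v=v,x,u,u'$, where $uu'\in N$ is a core edge that meets no tuple and has not been chosen before. This excludes at most $|X|+20\alpha^2+144p$ neighbors $u$ of $x$, so the choice is possible. For external $v$, let $\bar v$ be the last vertex of $P_v$. The paths of external entries are disjoint, and both $\bar v$ and its partner are core vertices.

Among the vertices $\bar v$, successively remove maximal independent sets $Z_1,\dots,Z_h$. Each has size at most $\alpha$. Set aside the at most $\alpha h$ tuples that contribute to them. Of the others, choose $Q$ with the same mark and the same value of $\sigma(\bigcup_v P_v)$.

For every external entry $v$ of a chosen tuple and every $j$, the vertex $\bar v$ has a neighbor $z_j(v)\in Z_j$. The *$j$-th record* of the tuple lists, for each position, either "internal" or the pair $(z_j(v),\sigma(\bar v z_j(v)))$. There are fewer than $Q$ possible $j$-th records, so for each $j$ two chosen tuples agree. Hence some two tuples $T,T'$ agree for at least $16\alpha^2+71$ indices $j$.

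Process their external positions in turn, and let $v,v'$ be the current entries. The agreeing records give common neighbors $z$ of $\bar v$ and $\bar v'$ with $\sigma(\bar vz)=\sigma(\bar v'z)$. Let $z^*$ denote the partner of $z$. At most 70 of these neighbors were used at earlier positions. Among the others, $\alpha+1$ agree in $\sigma(\bar vz)$, in $\sigma(zz^*)$ and in the class of $z^*$. Two of these, $y$ and $z$, have adjacent partners. The path $\bar v,y,y^*,z^*,z,\bar v'$ is even. Together with $P_v$ and $P_{v'}$, it forms an alternating path of at most 11 edges that starts and ends with an edge of $N$.

These paths are disjoint. Take their symmetric difference with $N$, and delete the matching edges inside $T$ and $T'$. The signature changes by $\sigma(\bigcup_{v\in T}P_v)+\sigma(\bigcup_{v\in T'}P_v)=0$, and at most $36\cdot11$ edges change. ∎

Put $s_0=200p$. In an $s_0$-robust graph we can greedily find $p$ internally disjoint neutral paths of length 8 between any two vertices of a class. If $q\ge1$, we can also find $p$ disjoint switches of equal length. We now show that joins can be rounded to PMs.

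**Lemma 10.** *There is a constant $K$ such that the following holds. If $H$ is $s_0$-robust and $J$ is a join with $|V(H)|/2+j$ edges, then some PM $M$ satisfies $\sigma(M)=\sigma(J)$ and $|M\triangle J|\le Kj$.*

*Proof.* Let $F$ consist of the edges of $J$ with an end of degree at least 3 in $J$. Since $\sum_v(\deg_J(v)-1)=2j$, we have $|F|\le3j$. The set $N=J\setminus F$ is a matching, and $\partial F$ is its set of uncovered vertices.

Match each uncovered satellite to a neighbor that is not matched to a satellite, deleting that neighbor's matching edge if it has one. Toggle the same edges in $F$. Now $N\triangle F=J$ still holds, $|F|=O(j)$, and every satellite has even degree in $F$.

Let $\Phi$ be the set of pairs of distinct classes joined by an odd number of edges of $F$. By Lemma 8(a), each such pair has a signature. We maintain two invariants, both of which hold at this point:

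- The number of uncovered vertices in a class has the parity of its degree in $\Phi$.
- $\sigma(N)+\sigma(\Phi)=\sigma(J)$.

First add edges between uncovered vertices of the same class for as long as possible. At most $4\alpha^2$ vertices remain uncovered.

Next, for each pair in $\Phi$, apply Lemma 9 to $p$ disjoint edges between the two classes. Add one of the two uncovered edges to $N$, and remove the pair from $\Phi$. This leaves one new uncovered vertex in each of the two classes. As $|\Phi|\le8\alpha^2$, at most $20\alpha^2$ vertices are uncovered after each operation.

Now every class has an even number of uncovered vertices. Take two of them, $u$ and $v$, in one class. Apply Lemma 9 to the interiors of $p$ internally disjoint neutral $u$–$v$ paths of length 8, each marked by the signature of its edges in odd positions. Add the odd-position edges of the first returned path and the even-position edges of the second. This covers $u$, $v$ and both interiors. It preserves $\sigma(N)$, because both paths are even and have the same mark. Repeat until $N$ is perfect.

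We made $O(j)$ operations, each changing $O(1)$ edges. ∎

*Proof of Lemma 6.* Take $K$ to be an integer and set
$$g=22K+21,\quad L=872g,\quad \Lambda=g\bigl(288g+2(8\alpha+1)^4+1\bigr),\quad s^*=s_0+72(\Lambda+1).$$
A PM *holds* a family of disjoint switches if it contains, from each switch, the matching with fewer red edges. Let $B$ be the vertex set of such a family. As long as the family has at most $2\Lambda+2$ members, $H-B$ is $s_0$-robust, with the same period and signature.

*Installing switches.* Apply Lemma 9 in $H-B$ to $p$ disjoint switches, each marked by the signature of its matching with fewer red edges. Add these matchings on the two returned switches. The new PM holds two more switches, has the same signature, and differs from the old one in at most 436 edges.

Installing $2\Lambda+2$ switches and flipping them shows that the extreme attained values satisfy $r_{\max}-r_{\min}\ge2\Lambda+2$. Hence $k<r_{\max}-\Lambda$ or $k>r_{\min}+\Lambda$. By exchanging the colors if necessary, assume the former. Fix a PM $M'$ with $r(M')=r_{\max}$.

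*Moving towards $M'$.* Suppose that $M$ holds $4g$ switches with vertex set $B$, and that $|M\triangle M'|>\Lambda$. List the edges of $M\triangle M'$ cycle by cycle, in order along each cycle. Cut the list into chunks of $g$ edges, ignoring any remainder. A chunk $I$ consists of whole cycles and at most two paths, so $|\partial I|\le4$ and $|I\cap M'|\le|I\cap M|+2$.

At most $288g$ chunks meet $B$. By the choice of $\Lambda$, two other chunks $I_1,I_2$ have the same signature and the same parity of $|\partial I\cap\Gamma|$ for every group $\Gamma$. By Lemma 8(b), $H-B$ has an even set $\Pi$ of at most 40 edges with $\partial\Pi=\partial(I_1\cup I_2)$. Thus $M\triangle I_1\triangle I_2\triangle\Pi$ restricts to a join of $H-B$ with at most 44 more edges than a PM. Round it by Lemma 10.

The resulting PM $M''$ holds the same switches and has the signature of $M$. Since $2g>40+44K$, it satisfies $|M''\triangle M'|<|M\triangle M'|$ and $|M''\triangle M|<4g$.

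*Reaching $k$.* Start from a PM with $k^-$ red edges and install $4g$ switches. It now has at most $k^-+L\le k$ red edges. Move towards $M'$ until the symmetric difference has size at most $\Lambda$, at which point there are more than $k$ red edges. Some PM $M$ on the way satisfies $0\le k-r(M)<4g$, and $q$ divides $k-r(M)$ by Lemma 8(c). Flip $(k-r(M))/q$ of its switches. ∎

### 3.4 Main theorem for general graphs

*Proof of Theorem 1.* By Lemma 5, it suffices to check that each $(H,k')$ is decided correctly. For $q=0$ this is Lemma 8(c). For $q\ge1$, all values in $R$ are attained. If the residue class of $k'$ contains an attained value, then by Lemma 7 the set $R$ contains the smallest and the largest one, together with every attained value of that class within $L$ of either. Lemma 6 covers the values in between.

The running time follows from Lemmas 5 and 7. To construct a solution, repeatedly find an edge such that deleting its ends and adjusting $k$ leaves a "Yes" instance. Deleting vertices does not increase the independence number. ∎

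## 4 Correct Parity near the Minimum

It remains to prove Lemma 7, which replaces the BCPM oracle. If a labeling $\phi$ violates the edge set $E_\phi$, then every PM satisfies
$$\sigma(M)=|M\cap E_\phi|+\sum_v\phi(v)\quad\text{in }\mathbb F_2.\tag{2}$$
So prescribing $M\cap E_\phi$ enforces the parity. We look for a labeling for which this intersection can be guessed.

**Proposition 11.** *For all positive integer constants $\ell,L$ there are constants $\mu_0,c$ and an algorithm with the following specification. Its input consists of:*

- *a connected bipartite graph $G$ with conservative weights $w:E\to\{-1,1\}$ and a signature $\sigma$;*
- *a partition of $V$ into $t$ groups, such that any two vertices $u,v$ of a group satisfy $\{u,v\}=\partial\Pi$ for an even set $\Pi$ of at most $\ell$ edges;*
- *an integer $\mu\ge\mu_0$ such that every odd Eulerian set has weight at least $\mu-L$.*

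*In time $2^{t^{O(1)}}n^{O(1)}$ it outputs a list of labelings. For every odd set $D$ of weight $\mu$ that is a union of vertex-disjoint cycles of positive weight, some listed labeling violates at most $c$ edges of $D$.*

*Proof of Lemma 7.* The test will accept only through Proposition 2, applied to $H$ with some edges forced or forbidden. So it accepts only attained values. Assume now that $k$ is attained, and that all attained values in its residue class are at least $k-L$.

Compute a PM $M_0$ with the fewest red edges [13]. If $k\equiv r(M_0)\pmod q$, then $k\le r(M_0)+L$ and Proposition 2 suffices. It also suffices if $\mu:=2(k-r(M_0))$ is below the constant $\mu_0$. So assume that $q=2$, that $k\not\equiv r(M_0)\pmod 2$, and that $\mu\ge\mu_0$.

Give blue edges cost $K+1$ and red edges cost $K+2$. The rounding in Lemma 10 saves $j$ edges and gains at most $Kj$ red edges, so it does not increase the cost of a join. Define the weight of an edge as its cost, negated on $M_0$. For an Eulerian set $F$, round the join $M_0\triangle F$. This shows that the weight of $F$ is at least $r(M)-r(M_0)$ for some PM $M$ with $\sigma(M)=\sigma(M_0)+\sigma(F)$. Hence the weights are conservative, and by Lemma 8(c) odd Eulerian sets have weight at least $k-L-r(M_0)$.

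Replace each edge of cost $b$ by a path of $2b$ edges of weight $\pm1$, with the sign of the old weight. One edge of the path inherits the signature, and the others get signature 0. This makes the graph bipartite and doubles all weights. Connect its components by bridges of weight 1 and signature 0.

Assign each new vertex to an end of its old edge, and each old vertex to itself. Group the vertices by the group of the assigned vertex and the signature of the path to it. By Lemma 8(b), Proposition 11 applies with $t\le16\alpha$, $\ell=10+4(K+2)$, and $2L$ in place of $L$.

Let $M^*$ be a PM with $k$ red edges that minimizes $|M^*\triangle M_0|$. No cycle of $M^*\triangle M_0$ has weight zero, so the subdivision of this set is an admissible $D$. Thus some listed labeling $\phi$, restricted to $V(H)$, violates at most $c$ edges of $M^*\triangle M_0$.

For each listed $\phi$ and each $E'\subseteq E_\phi$ with $|E'|\le c$, force and forbid edges so that $M\cap E_\phi=(M_0\cap E_\phi)\triangle E'$, and apply Proposition 2 with the constant $L$. One choice admits $M^*$. By (2) and Lemma 8(c), all PMs admitted by that choice have a number of red edges congruent to $k$ modulo 2, and hence at least $k-L$. So the value $k$ is found. ∎

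*Proof of Proposition 11.* We may assume $\mu\le|E|$. Put
$$\gamma=2L+(L+1)\ell,\qquad \eta=\lfloor\mu/100\rfloor,\qquad m=\lfloor\eta/2\rfloor-\ell.$$
Choose $\mu_0$ so large that $\eta\ge2\gamma$ and $m\ge\mu/300$. We fix $D$ and construct a suitable labeling. At the end we list all labelings that the construction could produce.

**Walls and pieces.** Apply Theorem 3 with any root. The number of level sets separating two vertices is at most their unweighted distance in $G$. Choose a representative in each group, and call a level set *relevant* if it separates two representatives. The diameter of $G$ is less than $t(\ell+1)$, so there are $O(t^2)$ relevant sets.

As in Baker's shifting technique [14], choose a residue $i_0$ modulo $m$. The *walls* are the relevant sets whose level is congruent to $i_0$. A *piece* is a maximal set of vertices not separated by any wall. By laminarity, the pieces are the nodes of a tree whose edges are the walls. Each edge of $G$ either lies in a piece, or crosses exactly one wall and joins the two pieces at that wall.

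Let $u,v$ lie in one piece, and let $\hat u,\hat v$ be their representatives. At most $2\ell$ level sets separate $u$ from $\hat u$ or $v$ from $\hat v$. The level sets containing $u,\hat u$ and avoiding $v,\hat v$ are relevant and have consecutive levels. None is a wall, so there are fewer than $m$ of them. The same holds with $u$ and $v$ exchanged. So at most $\eta$ level sets separate $u$ from $v$, and (1) gives
$$w(F)\ge-\eta\quad\text{if $\partial F$ is empty or consists of two vertices of one piece.}\tag{3}$$

For $F=D$, all terms in (1) are nonnegative. Choose $i_0$ so that the walls contribute at most $\mu/m\le300$. A wall is *tight* if it contributes 0, and *loose* otherwise. A tight wall is crossed by zero or two edges of $D$. There are at most 300 loose walls, and $O(1)$ edges of $D$ cross them in total.

**Clusters.** Let $C$ be an odd cycle of $D$, with a fixed orientation. Then $\mu-L\le w(C)\le\mu$. Call the other cycles of $D$ *small*. They have total weight at most $L$, so there are at most $L$ of them and each is even.

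A *cell* is a nonempty intersection of a group and a piece. The *clusters* are the connected components of the hypergraph formed by the cells and the vertex sets of the small cycles.

Consider a cyclic sequence of arcs of small cycles in which each arc ends in the cell where the next begins. We claim that its total signature is 0. Otherwise take a counterexample with the fewest arcs. If two arcs, from $x$ to $y$ and from $x'$ to $y'$, lie on the same small cycle, replace them by arcs from $x$ to $y'$ and from $x'$ to $y$. That cycle is even, so this yields two shorter cyclic sequences, one of which is odd. Hence the arcs lie on distinct cycles.

We may take each arc to be the lighter of the two with its ends, so their total weight is at most $L$. Closing the gaps inside the cells gives an odd Eulerian set of weight at most $L+L\ell<\mu-L$, a contradiction.

Therefore some labeling $\phi_0$, constant on cells, violates no edge of a small cycle. Replace $\sigma(uv)$ by $\sigma(uv)+\phi_0(u)+\phi_0(v)$; we add $\phi_0$ back at the end. This does not change $\sigma(F)$ when $\partial F$ is contained in a cell. Now $\sigma$ vanishes on the small cycles.

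Two vertices $u,v$ of a cluster can be connected through cells and arcs of distinct small cycles. Taking lighter arcs again gives an even *connector* $\Pi=\Pi_0\triangle\Pi_1$ with $\partial\Pi=\{u\}\triangle\{v\}$. Here $\Pi_0$ consists of edges of small cycles of this cluster, and
$$w(\Pi_0)+|\Pi_1|\le L+(L+1)\ell=\gamma-L.\tag{4}$$

If two vertices of $C$ lie in one cluster, exactly one of the two arcs between them is even. We call it a *short arc*. The other arc and a connector combine to an odd Eulerian set. By (4), every short arc $I$ therefore satisfies
$$w(I)\le\gamma.\tag{5}$$

**Orienting the tight walls.** If $C$ does not cross a tight wall, orient the wall towards the side containing $C$. If $C$ crosses it, then no small cycle does, so no cluster meets both sides. Deleting the two crossing edges leaves arcs $I,I'$ with $w(I)\ge w(I')$. Orient the wall towards $I$.

Every short arc with ends in $I'$ is contained in $I'$. Suppose not. Then its complement $I''$ lies in $I'$, and $w(I'')\ge w(C)-\gamma$ by (5). Apply (3) to the symmetric difference of $I'\setminus I''$ and a connector between the ends of $I''$. This gives $w(I')\ge w(C)-2\gamma-\eta$, contradicting $w(I')\le w(C)/2+1$.

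Deleting the loose walls splits the tree into at most 301 subtrees, which we call *zones*. Only $O(1)$ edges of $D$ join different zones, so we may label each zone separately.

Fix a zone and a sink $\Sigma$ of its orientation. For each tight wall at $\Sigma$, call the side not containing $\Sigma$ a *wing*. Let $\widehat\Sigma$ be the union of $\Sigma$ and its wings; it contains the zone. Let $D'$ be the set of edges of $D$ inside $\widehat\Sigma$. It suffices to find a labeling that violates $O(1)$ edges of $D'$.

If $C$ misses $\Sigma$, then by the orientation it also misses all wings, and the zero labeling works. So assume that $C$ meets $\Sigma$. The vertices of $C\cap\Sigma$ cut $C$ into *steps*. A short arc with both ends in $\Sigma$ is *central*.

For $z\in C\cap\Sigma$, let $e_z$ be the edge of $C$ entering $z$, and put $\psi_z(v)=\sigma(C[z,v])$ for $v\in C$, with $\psi_z(z)=0$. On $C$, this violates only $e_z$. Define $\phi_z$ to be constant on each cluster, with value $\psi_z(v)$ for some vertex $v$ of $C\cap\widehat\Sigma$ in the cluster, or 0 if there is none. Then $\phi_z$ violates no edge of a small cycle.

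Two vertices of $C$ in one cluster have different values of $\psi_z$ exactly when their short arc contains $e_z$. A short arc with an end in a wing stays in that wing. Consequently,
$$\phi_z=\psi_z\text{ on }C\cap\widehat\Sigma,\text{ except possibly at ends of central arcs containing }e_z.\tag{6}$$
If some $e_z$ lies in no central arc, then $\phi_z$ works. We may thus assume that every step lies in a central arc. By (3) and (5), every step then has weight at most $\gamma+2\eta\le3\eta$.

**Sectors.** Since $w(C)>45\eta$, we can greedily choose $z_0,\dots,z_7\in C\cap\Sigma$ in cyclic order such that all eight arcs $C[z_i,z_{i+1}]$ have weight more than $3\eta$. Indeed, the first seven can be given weight at most $6\eta$. Indices are taken modulo 8. *Sector $i$* consists of the vertices of $\Sigma$ on $C[z_i,z_{i+1}]$ other than $z_{i+1}$.

By (3) and (5), no central arc contains any $C[z_i,z_{i+1}]$. So a central arc containing $e_{z_i}$ ends in sector $i$. We also obtain:

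> $(\dagger)$ Two vertices of $C\cap\Sigma$ that lie in one cluster, or that are the ends of a step, belong to equal or consecutive sectors.

Let $A$ be the set of vertices of $\Sigma$ whose cluster meets sector 0, and define $B$ likewise for sector 4. These sets are disjoint, and each is a union of cells. We will find a set $S$ with
$$A\subseteq S,\qquad S\cap B=\emptyset,\qquad |D'\cap\delta(S)|=O(1).\tag{7}$$
Given $S$, use $\phi_{z_4}$ on $S$ and $\phi_{z_0}$ outside $S$. By (6), the only edges of $D'$ that can be violated are $e_{z_0}$, $e_{z_4}$ and those in $\delta(S)$.

**The sets $A$ and $B$ are far apart.** The *kind* of an edge consists of its signature and the cells of its ends. Let $G'$ be the spanning subgraph of $G$ consisting of all edges whose kind occurs in $D'$. We claim that every $A$–$B$ path in $G'$ has weight at least $4\eta$. By (3), it suffices to show $w(P)\ge6\eta$ for such a path $P$ with no inner vertex in $A\cup B$.

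The vertices of $\Sigma$ cut $P$ into *moves*. Each move is an edge inside $\Sigma$ or a passage through one wing. A move from $u$ to $v$ satisfies one of the following:

1. It is even, and $u,v$ lie in one cluster.
2. Some step has the same signature and has its ends in the cells of $u$ and $v$.

For a single edge, this follows from the definition of $G'$. If the move passes through a wing avoided by $C$, each of its edges has the kind of an edge of a small cycle. The move is then even and lies entirely in one cluster.

Suppose instead that $C$ enters and leaves the wing through edges $f$ and $f'$. By (6), $\phi_{z_0}$ violates no edge of $D$ inside the wing, and hence no edge of $G'$ there. So the signature of the move is determined by the kinds of its first and last edges, each of which is the kind of $f$ or of $f'$. If these two kinds are equal, alternative 1 holds. Otherwise alternative 2 holds, for the step through the wing.

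It follows that the cluster of every vertex of $P\cap\Sigma$ meets some sector. Let $\Gamma,\Gamma'$ be the clusters of the ends of $P$. They contain a vertex $x$ of sector 0 and a vertex $y$ of sector 4, respectively. By $(\dagger)$, $P$ has at least two moves. The clusters of its inner vertices in $\Sigma$ avoid sectors 0 and 4. By $(\dagger)$ again, either they all meet only sectors among $1,2,3$, or they all meet only sectors among $5,6,7$. By symmetry, assume the former.

None of these clusters, nor $\Gamma$ or $\Gamma'$, meets sector 6. So $\psi_{z_6}$ is constant on the vertices of $C\cap\Sigma$ in each of them, and no step from alternative 2 contains $e_{z_6}$. Summing over the moves gives
$$\sigma(P)=\psi_{z_6}(x)+\psi_{z_6}(y)=\sigma(C[x,y]).$$

Next, $P$ shares no edge with $C[y,x]$ or with a small cycle in $\Gamma$ or $\Gamma'$. To see this, note that every move has an end $u$ that is an inner vertex of $P$. The cluster of $u$ differs from $\Gamma$ and $\Gamma'$, and contains no vertex of $C[y,x]\cap\Sigma$. This settles single edges and passages through wings avoided by $C$. For a wing entered by $C$, the cell of $u$ contains an end of the step through that wing, so this step is not part of $C[y,x]$. Moreover, $\Gamma$ and $\Gamma'$ do not meet that wing.

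Thus $P$, $C[y,x]$ and connectors in $\Gamma$ and $\Gamma'$ combine to an odd Eulerian set. By (4),
$$\mu-L\le w(P)+w(C)-w(C[x,y])+2(\gamma-L).$$
The arc $C[x,y]$ contains $C[z_1,z_4]$, so (3) gives $w(C[x,y])>7\eta$. Hence $w(P)>7\eta-2\gamma\ge6\eta$, proving the claim.

**Finding $S$.** Add a new root $x_0$ to $G'$, and connect it to every $v\in\Sigma$ by a new path of edges of weight 1. The path has length $\eta$ or $\eta+1$ if $v\in A$, and $5\eta$ or $5\eta+1$ otherwise, chosen so that the graph stays bipartite. By (3), the weights remain conservative. Apply Theorem 3 to the component $G''$ of $x_0$.

We have $\lambda\le\eta+1$ along the new paths to $A$. By the claim and (3), we have $\lambda\ge4\eta$ on $B$. So for $\eta+1\le i<4\eta$, the level set $S_i$ of level $i$ containing $x_0$ contains $A$ and avoids $B$.

The edges of $D$ leaving $\widehat\Sigma$ cross loose walls at $\Sigma$. Hence $\partial D'$ consists of $O(1)$ vertices of $\Sigma$, and $D\setminus D'$ consists of whole cycles and $O(1)$ arcs with both ends in $\Sigma$. By (3), $w(D')\le\mu+O(\eta)=O(\eta)$. The part of $D'$ outside $G''$ is Eulerian, so it has nonnegative weight. Discard it and add the new paths to $\partial D'$. This gives an Eulerian set $D''$ in $G''$ of weight $O(\eta)$.

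The cuts $\delta(S_i)$ have no negative edge, so (1) yields $\sum_i|D''\cap\delta(S_i)|=O(\eta)$. For one of the $3\eta-1$ values of $i$, the set $S=S_i\cap V(G)$ therefore satisfies (7).

**Listing the labelings.** Try every $i_0$. This determines $t^{O(1)}$ pieces, cells and kinds. The partition of the edges into kinds does not depend on $\phi_0$. A candidate for $S$ is determined by a piece $\Sigma$, a set of kinds, a union of cells $A\subseteq\Sigma$ and a level $i$. The auxiliary graph is conservative for every such choice, so each candidate can be computed in polynomial time.

For every choice of at most 301 candidates, output all labelings that are constant on the common refinement of the cells and these candidates. This takes time $2^{t^{O(1)}}n^{O(1)}$. The list contains the labeling obtained by combining the zones and adding $\phi_0$, which violates $O(1)$ edges of $D$. ∎

## 5 Conclusion and Open Problems

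EM on general graphs is fixed-parameter tractable in the independence number, with no oracle and with a single exponential in a power of $\alpha$. The exponents of $\alpha$ and $n$ are large, and we have not tried to optimize them.

We have not obtained a polynomial dependence on $\alpha$, which would amount to EM $\in$ P. Nor have we placed BCPM on general graphs in P. The rounding in Lemma 10 needs a robust graph, and Proposition 11 needs few groups in order to guess the kinds of edges that a solution uses. It would be interesting to know whether this guess can be avoided. An FPT algorithm parameterized by $k$ also remains open.

## Appendix: Missing Proofs from Section 3

### A.1 Tools from Prior Work

*Proof of Proposition 2.* The PMs with the fewest red edges span a face of the perfect matching polytope. Let $M$ be a PM outside this face. By Edmonds' description of the polytope [13], either $M$ contains an edge that lies in no optimal PM, or it contains two edges of a cut that every optimal PM crosses exactly once. So forcing at most two edges of $M$ raises the minimum by at least 1.

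If $r(M)$ exceeds the minimum by at most $\ell$, then repeating this step makes $M$ optimal after at most $2\ell$ of its edges are forced. It therefore suffices to compute the minimum for every set of at most $2\ell$ forced edges. ∎

### A.2 Reduction to robust graphs

The first lemma is a variant of dependent random choice [15]. Throughout, graphs have independence number at most $\alpha$.

**Lemma 12.** *In any set of $\nu\ge400\alpha^2(s+5)$ vertices, one can find in polynomial time at least $\nu/(16\alpha)$ vertices that are pairwise $(s,4)$-linked.*

*Proof.* By Turán's theorem, the set spans at least $\nu^2/(4\alpha)$ edges. So one color has at least $d\nu$ edges, where $d=\nu/(8\alpha)$. Deleting vertices of small degree gives a nonempty monochromatic subgraph of minimum degree at least $d$. We work in this subgraph.

Call $v$ *poor for $u$* if they have fewer than $s+5$ common neighbors. A neighbor $z$ of $u$ *suits* $u$ if fewer than $d/3$ neighbors of $z$ are poor for $u$. For fixed $u$, at most $(s+5)\nu$ walks $u,z,v$ end in a vertex poor for $u$. Hence at most $24\alpha(s+5)\le d/2$ neighbors fail to suit $u$. By averaging, some $z$ suits at least $d/2$ vertices, and we output these.

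For two of them, $u$ and $u'$, at least $d/3>s+2$ vertices $v$ are poor for neither. After any $s$ deletions, we can still choose such a $v$ and complete a path $u,x,v,x',u'$. This path is monochromatic, and therefore neutral. ∎

**Lemma 13.** *There is a polynomial $d(\alpha,s)$ such that the vertices of any graph of minimum degree at least $d(\alpha,s)$ can be partitioned, in polynomial time, into at most $4\alpha$ classes of pairwise $(s,8)$-linked vertices.*

*Proof.* Put $m=2s+10$ and $b=\alpha m+1$. A *block* is a set of $b$ pairwise $(s+4,4)$-linked vertices. By Lemma 12, any $\nu=400\alpha^2(s+9)+16\alpha b$ vertices contain a block. Let $d(\alpha,s)=2\nu+\alpha b$.

We maintain disjoint blocks $Z_1,Z_2,\dots$ with no matching of size $m$ between any two. There are at most $\alpha$ of them. Indeed, given $\alpha+1$ such blocks, delete the vertices of a maximal matching between each pair. Every block retains a vertex, which gives an independent set of size $\alpha+1$.

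Every vertex $v$ has $\nu$ neighbors outside these blocks that are joined to it in one color $c_1$. Find a block $Z$ among them. If $Z$ has no matching of size $m$ to any $Z_i$, add it to the family and restart. Otherwise it has a matching of $s+5$ edges of one color $c_2$ to some $Z_i$. Assign $v$ to the class $(i,c_1,c_2)$.

Let $v,v'$ be in this class, and delete any $s$ other vertices. From their two matchings, choose disjoint surviving edges $xz$ and $x'z'$ that avoid $v,v'$, with $z,z'\in Z_i$. Connect $z$ to $z'$ by a surviving neutral path of length 4 that avoids $v,v',x,x'$. The path $v,x,z,\dots,z',x',v'$ begins with the colors $c_1,c_2$ and ends with $c_2,c_1$, so it is neutral. ∎

*Proof of Lemma 5.* Put $y=40\alpha^2s+4\alpha^2$ and $d=d(\alpha,s+2y)$. To *match* two adjacent vertices means to delete them, and to decrease the target by 1 if their edge is red.

While some vertex has degree less than $d$, branch over its neighbors and match it. Each vertex selected in this way has fewer than $d$ neighbors among those selected later. So the selected vertices induce a $d$-colorable graph, and there are at most $\alpha d$ of them. In each of the at most $d^{\alpha d}$ remaining graphs, apply Lemma 13 with $s+2y$ in place of $s$. Initially all vertices belong to the core.

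To *retire* a core vertex $x$, branch over the following options:

- Match $x$ to an adjacent satellite.
- Choose a class and a color, make $x$ a satellite, and keep only its edges of that color to that class.

Every PM is consistent with one of these options. Apply the following rules exhaustively, dropping empty classes.

1. If a type occurs but does not have $s$ disjoint edges, retire the vertices of a maximum matching of that type.
2. If a class spans no edge, retire its at most $\alpha$ vertices.
3. If a satellite has fewer than $y+s$ neighbors, branch over them and match it.

There are at most $20\alpha^2$ types, and rule 1 removes a type permanently. Rule 2 applies at most once per class. So at most $y$ vertices are retired, and rule 3 applies at most $y$ times.

The core remains an induced subgraph of $G$ and loses at most $2y$ vertices, which gives condition 1 of Definition 4. Conditions 2 and 3 hold because no rule applies and $|X|\le y$. All branchings are exhaustive, and both the depth and the degree of the search tree are polynomial in $\alpha+s$. ∎
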